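\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathcal Z}
\newcommand{\Bas}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\bn}{\operatorname{bn}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}

\title{Logarithmic basis number of matroids with an excluded minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
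The basis number $\bn(M)$ of a represented matroid is the least $k$ such that its cycle space has a basis using every element at most $k$ times. Knauer proved a logarithmic bound for regular matroids, showed that none holds for all binary matroids, and asked which natural classes of binary matroids admit one. We prove that every proper minor-closed class does: its members satisfy $\bn(M)=O(\log\min\{r,d\})$, where $r$ is the rank and $d$ is the dimension of the cycle space. The same bound holds over every finite field, for every minor-closed class that omits a matroid representable over the prime subfield. In all other minor-closed classes the basis number grows linearly. The logarithmic order is optimal for every class containing the graphic matroids. The proof does not use the structure theorem for matroid minors.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

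Let $M$ be the matroid of a matrix over a finite field $\F$, with columns indexed by $E$. Its \emph{cycle space} $\Z(M)\subseteq\F^E$ is the kernel of the matrix. Given a basis $\Bas$ of $\Z(M)$, the \emph{charge} $\ch_{\Bas}(e)$ of an element $e$ counts the members of $\Bas$ that are nonzero at $e$. The largest charge is the \emph{congestion} of $\Bas$, and the \emph{basis number} is
\[
\bn(M):=\min_{\Bas}\,\max_{e\in E}\ch_{\Bas}(e).
\]
A matroid always comes with a representation in this paper, and our upper bounds hold for every representation. For the cycle matroid of a graph over $\F_2$ we recover the parameter of Schmeichel~\cite{Schmeichel}. Basis number at most two characterizes planarity among graphs~\cite{MacLane} and being cographic among binary matroids~\cite{Welsh}.

Freedman and Hastings~\cite{FH} bounded the basis number of $n$-vertex graphs by $O(\log^2n)$, and Geniet and Giocanti~\cite{GG} bounded it by a constant for graphs with an excluded minor. Knauer~\cite{Knauer} obtained the optimal bound $O(\log n)$ for all graphs. Through Seymour's decomposition theorem~\cite{Seymour} he extended it to regular matroids, in terms of both the rank and the dimension of the cycle space. He also showed that binary matroids can have linear basis number, and asked for which natural classes of binary matroids a logarithmic bound survives~\cite[Question~6.2]{Knauer}.

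We answer this question for all minor-closed classes. Such a class of binary matroids is \emph{proper} if it omits some binary matroid.

\begin{theorem}\label{thm:binary}
For every proper minor-closed class $\M$ of binary matroids there is a constant $C$ such that every $M\in\M$ with $r:=r(M)\ge2$ and $d:=\dim\Z(M)\ge2$ satisfies
$\bn(M)\le C\log\min\{r,d\}$.
\end{theorem}

Up to the constant, this contains the bounds of~\cite{Knauer} for $n$-vertex graphs, for cycle rank and for regular matroids. It is the case $\F=\F_2$ of a dichotomy that holds over every finite field.

\begin{theorem}\label{thm:main}
Let $\F$ be a finite field of characteristic $p$, and let $\M$ be a minor-closed class of $\F$-representable matroids.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item If $\M$ omits some $\F_p$-representable matroid, then there is a constant $C$ such that every $M\in\M$ with $r:=r(M)\ge2$ and $d:=\dim\Z(M)\ge2$ satisfies $\bn(M)\le C\log\min\{r,d\}$.
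\item Otherwise, for every large $m$, the class contains an $m$-element matroid with basis number $\Omega(m)$.
\end{enumerate}
\end{theorem}

The hypothesis of (i) is preserved by duality, and $\Z(M^*)$ is the row space of the matrix representing $M$. Hence excluding a single minor forces a sparse representation.

\begin{corollary}\label{cor:sparse}
Let $\M$ be as in Theorem~\ref{thm:main}\textup{(i)}. Every matrix over $\F$ of rank $r\ge2$ whose matroid lies in $\M$ is row-equivalent to a matrix with $O(\log r)$ nonzero entries in each column.
\end{corollary}

In particular, a linear code of length $m$ whose matroid lies in $\M$ has both a generator matrix and a parity-check matrix with columns of weight $O(\log m)$. Counting such matrices shows that $\M$ has only $2^{O(m\log^2m)}$ members on a given $m$-element ground set.

\subsection*{The new ingredient}
For a general excluded minor, the counterpart of Seymour's theorem is the structure theorem announced by Geelen, Gerards and Whittle~\cite{GGW15}. Nelson and van Zwam~\cite{NvZ} assumed it to prove that the classes in Theorem~\ref{thm:main}(i) contain no asymptotically good codes. We do not use it. From matroid structure theory we need only the Growth Rate Theorem and Tutte's linking theorem.

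As in~\cite{Knauer}, linear programming duality and swap rounding reduce the problem to finding a basis of total weight $O(W\log d)$ for every weighting of the elements with total weight $W$. For graphs, Rizzi~\cite{Rizzi} builds such a basis from cycles that meet only logarithmically many series classes. Each cycle is paid for by deleting its heaviest class. Matroids need not have such circuits, as $M^*(K_n)$ shows. We prove that, when $M$ is cosimple, there is always a circuit $C$ with
\begin{equation}\label{eq:intro}
w(C)\le O(\log d)\cdot\max_{e\in C}w(e)+O(W/d).
\end{equation}
The first term is the one that occurs for graphic matroids, and it is paid for as in Rizzi's proof. The second occurs for cographic matroids, and it sums to a harmonic series.

An argument with $\varepsilon$-nets gives a circuit of weight $O((W/d)\log d)$, which leads only to $\bn(M)=O(\log^2d)$; see Section~\ref{sec:covers}. The main work is to remove this logarithm when no circuit has a heavy element. We pass to the dual matroid, which in the critical case is dense and so has a large clique minor. If the logarithm cannot be removed, we find many light cocircuits that are almost disjoint and yet share some elements. In Sections~\ref{sec:linking} and~\ref{sec:removing} we join these cocircuits through the clique. This produces a minor with exponentially many points, which the Growth Rate Theorem forbids. Section~\ref{sec:congestion} completes the upper bound.

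\medskip

The lower bounds are known, and we recall them in Section~\ref{sec:lower}. They show that Theorem~\ref{thm:main}(i) has the right order for every class containing all graphic matroids.

\section{Cocycles and four external ingredients}\label{sec:ingredients}

Fix a field $\F$ with $q$ elements and characteristic $p$, and a class $\M$ as in Theorem~\ref{thm:main}(i). Unless stated otherwise, constants depend only on $\F$ and $\M$. Logarithms have base $2$, except for $\ln$. For standard facts about matroids we refer to~\cite{Oxley}.

Take an $\F_p$-representable matroid $M_0\notin\M$, and a projective geometry $P$ over $\F_p$ of rank at least three that has both $M_0$ and $M_0^*$ as minors. Let $\N$ be the class of $\F$-represented matroids with no minor isomorphic to $P$ or $P^*$. It contains $\M$, and it is closed under minors, duality and the addition of loops.

It is convenient to work with $N=M^*$. We view a represented matroid $N$ as a family $E$ of vectors spanning a space $V$, and write $\spn A$ for the span of $A$. A \emph{cocycle} is a linear functional on $V$. Regarded as vectors in $\F^E$, the cocycles form $\Z(N^*)$. A set \emph{hits} a cocycle if it meets its support. The contraction $N/X$ is the image of $E$ in $V/\spn X$; we keep the elements of $X$ as loops unless we say that they are discarded. Its cocycles are the cocycles of $N$ not hit by $X$. A \emph{point} is a parallel class of nonloops, so a set of rank $j$ meets fewer than $q^j$ points.

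For $A\subseteq E$ put
\[
\nu(A):=r(E)-r(E\setminus A),\qquad
\lambda(A):=r(A)-\nu(A).
\]
Thus $\nu(A)$ is the dimension of the space of cocycles supported in $A$, and $\lambda(A)=\dim(\spn A\cap\spn{E\setminus A})$. The function $\lambda$ is submodular. Deleting or contracting an element never increases it, and lowers it by at most one.

All weightings are nonnegative, and the weight $w(\phi)$ of a cocycle $\phi$ is the weight of its support. A \emph{cover} of $N$ is a weighting in which every nonzero cocycle has weight at least $1$. Let $\tau(N)$ be the least total weight of a cover; it is at least $1$ when $N$ has positive rank. A cover of $N$ also covers every contraction of $N$, and still does so when the loops are given weight zero.

The first ingredient consists of two parts of the Growth Rate Theorem.

\begin{theorem}[Geelen--Whittle~\cite{GW}; Geelen--Kung--Whittle~\cite{GKW}]\label{thm:growth}
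\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item For every $t$ there is $D_t\ge1$ such that every $\F$-representable matroid of rank $d$ with more than $D_td$ points has an $M(K_t)$-minor.
\item There is a constant $a$ such that every member of $\N$ of rank $d$ has at most $ad^2$ points.
\end{enumerate}
\end{theorem}

For (ii), the theorem of~\cite{GKW} says that otherwise $\N$ would contain all projective geometries over some finite field. That field would have characteristic $p$, so $\N$ would contain $P$.

A family of sets \emph{shatters} $T$ if every subset of $T$ is the intersection of $T$ with a member. Its \emph{VC-dimension} is the largest size of a shattered set.

\begin{theorem}[Haussler--Welzl~\cite{HW}; see {\cite[Chapter~10]{Matousek}}]\label{thm:net}
Let $\mu$ be a probability measure on a finite set, let $\mathcal S$ be a family of subsets of VC-dimension at most $v$, and let $0<\varepsilon\le1$. Then some set of size $O_v(\varepsilon^{-1}\log(2/\varepsilon))$ meets every $S\in\mathcal S$ with $\mu(S)\ge\varepsilon$.
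\end{theorem}

We use Tutte's linking theorem in the form given by Geelen, Gerards and Whittle~\cite{GGW07}.

\begin{theorem}[Linking theorem]\label{thm:tutte}
Let $Z$ and $R$ be disjoint sets in a matroid $N$, and let $\kappa$ be the minimum of $\lambda(A)$ over $Z\subseteq A\subseteq E\setminus R$. Then $N$ has a minor $N'$ on $Z\cup R$ with $N'|Z=N|Z$, $N'|R=N|R$ and $\lambda_{N'}(Z)=\kappa$.
\end{theorem}

The last ingredient is~\cite[Lemma~2.2]{Knauer}, a consequence of the swap rounding of Chekuri, Vondr\'ak and Zenklusen~\cite{CVZ}.

\begin{lemma}[Rounding]\label{lem:rounding}
Let $A_1,\dots,A_n$, with $n\ge2$, be sets of elements of a finite matroid. Suppose that some random base meets each $A_i$ in at most $L$ elements in expectation. Then some base meets every $A_i$ in $O(L+\ln n)$ elements, with an absolute implied constant.
\end{lemma}

\section{Covers and probes}\label{sec:covers}

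We first bound the rank in terms of the weight of a cover. The next lemma rests on an idea of Davies, Hatzel, Knauer, McCarty and Ueckerdt~\cite{DHKMU}, who read the Growth Rate Theorem as a bound on the number of traces of fundamental circuits.

\begin{lemma}\label{lem:poly}
There is an integer $a_1\ge1$ such that $\nu(Y)\le a_1w(Y)^3$ for every $N\in\N$, every cover $w$ of $N$ and every $Y\subseteq E$.
\end{lemma}

\begin{proof}
After contracting and discarding $E\setminus Y$, we may assume that $Y=E$. Put $d=r(N)$ and $W=w(E)$. We may assume that $d\ge1$, so $W\ge1$. Fix a basis $B$ of $N$. Up to scaling, fewer than $qd^2$ nonzero cocycles have at most two elements of $B$ in their support. Draw $n:=\lceil W\ln(qd^2)\rceil$ elements independently from the distribution $w/W$. Each of these cocycles is missed with probability at most $e^{-n/W}\le1/(qd^2)$, so some set $S$ of size at most $n$ hits them all.

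Now $N|(B\cup S)$ has no cocircuit of size at most two inside $B\setminus S$. The elements of $B\setminus S$ therefore lie in distinct points of its dual, whose rank is at most $n$. Theorem~\ref{thm:growth}(ii) gives $d\le n+an^2=O(W^2\log^2(2d))$, and hence $d=O(W^3)$.
\end{proof}

\begin{lemma}\label{lem:vc}
Let $w$ be a cover of $N\in\N$. The supports of the cocycles of weight at most $6$ form a family of VC-dimension $O(1)$.
\end{lemma}

\begin{proof}
Suppose that a set $T$ of size $2^j$ is shattered, and label its elements by the subsets of $\{1,\dots,j\}$. For each $i$, take a cocycle of weight at most $6$ whose support meets $T$ in the elements whose label contains $i$. Let $Y$ be the union of the $j$ supports. All $j$ cocycles survive in $N/(E\setminus Y)$, so elements with distinct nonempty labels lie in distinct points of this matroid. By Lemma~\ref{lem:poly} its rank is at most $a_1(6j)^3$. Thus $2^j-1\le aa_1^2(6j)^6$, which bounds $j$.
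\end{proof}

We now double the minimum weight of a cocycle repeatedly. A scheme of this kind is used for regular matroids in~\cite{GTV}.

\begin{proposition}\label{prop:log}
There is a constant $a_2\ge1$ such that every $N\in\N$ of rank $d\ge1$ satisfies $d\le a_2\tau(N)\log(2d)$.
\end{proposition}

\begin{proof}
Let $w$ be a cover of total weight $W=\tau(N)$. We may assume that $W\le d$. Put $X_0=\varnothing$, and suppose that $w/2^i$ covers $N/X_i$, where $2^i\le W$. The nonzero cocycles of $N/X_i$ have measure at least $2^i/W$ under $w/W$. By Lemma~\ref{lem:vc} and Theorem~\ref{thm:net}, those of $w$-weight less than $2^{i+1}$ are hit by $O(2^{-i}W\log(2W))$ elements. Add these elements to $X_i$ to obtain $X_{i+1}$. Then $w/2^{i+1}$ covers $N/X_{i+1}$.

Once $2^i>W$, no nonzero cocycle is left, so $X_i$ spans $N$. Summing the geometric series gives $d\le|X_i|=O(W\log(2W))$.
\end{proof}

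The logarithm comes from the size of the nets. We next describe a configuration that appears whenever there is no net of linear size. Fix an integer $h\ge2$ with $q^{h-1}>a(qh)^2$, and put
\[
c:=6hq^h,\qquad s:=q^{a_1c^3}.
\]
Let $w$ be a cover of $N$. A \emph{probe} of $(N,w)$ is a linear map $\psi=(\psi_1,\dots,\psi_h)$ from $V$ to $\F^h$ such that
\begin{enumerate}[label=(P\arabic*),nosep]
\item every vector of $\F^h$ equals $\psi(e)$ for some $e\in E$;
\item the \emph{support} $\{e\in E:\psi(e)\ne0\}$ has weight at most $c$;
\item for $i\ne j$, the supports of $\psi_i$ and $\psi_j$ intersect in a set of weight less than $1/s$.
\end{enumerate}
The support of a probe is a union of points. A probe of $(N/X,w)$ is a probe of $(N,w)$ whose support avoids $X$.

The following proof places a net inside each member of a maximal almost disjoint family. This device is known from geometric constructions of linear-size nets~\cite{PR,HKSS}.

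\begin{lemma}\label{lem:probe}
There is a constant $a_3$ with the following property. If $w$ is a cover of $N\in\N$ and $(N,w)$ has no probe, then some set of at most $a_3w(E)$ elements hits every nonzero cocycle of weight at most $6$.
\end{lemma}

\begin{proof}
We may assume that $N$ has positive rank, so $W:=w(E)\ge1$. Call a cocycle \emph{short} if it is nonzero and has weight at most $6$. Call two short cocycles \emph{apart} if their supports intersect in weight at most $\varepsilon:=1/(2sq^{2h})$. No short cocycle is apart from itself.

Choose $m\le q^h$ as large as possible so that there are elements $e_1,\dots,e_m$ and pairwise apart short cocycles $\phi_{l,i}$, for $1\le l\le m$ and $1\le i\le h$, with
\[
\phi_{l,i}(e_l)\ne0,\qquad \phi_{l,i}(e_{l'})=0\quad\text{for }l'<l.
\]
For each $i$, the matrix $(\phi_{l,i}(e_{l'}))_{l,l'}$ is triangular and invertible. If $m=q^h$, we can therefore choose $\psi_i$ in the span of $\phi_{1,i},\dots,\phi_{m,i}$ so that $\psi(e_1),\dots,\psi(e_m)$ run through $\F^h$. The support of $\psi$ has weight at most $6hq^h$, and two of its coordinates overlap in weight at most $q^{2h}\varepsilon<1/s$. This would be a probe, so $m<q^h$.

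Let $\mathcal P$ be a maximal family of pairwise apart short cocycles that vanish on $e_1,\dots,e_m$ and are apart from all $\phi_{l,i}$. By the choice of $m$, no element lies in the supports of $h$ members of $\mathcal P$. Each member has weight at least $1$, so $|\mathcal P|\le hW$.

Let $\mathcal P'$ consist of $\mathcal P$ and the $\phi_{l,i}$, so that $|\mathcal P'|=O(W)$. Every short cocycle vanishing on $e_1,\dots,e_m$ overlaps some $\phi\in\mathcal P'$ in weight more than $\varepsilon$. For each $\phi\in\mathcal P'$, normalize the restriction of $w$ to the support of $\phi$, and apply Lemma~\ref{lem:vc} and Theorem~\ref{thm:net} with parameter $\varepsilon/6$. This gives $O(1)$ elements hitting all short cocycles that are not apart from $\phi$. These elements, together with $e_1,\dots,e_m$, form the required set.
\end{proof}

\section{Linking to a clique}\label{sec:linking}

We show that a probe cannot be well connected to a large clique minor. The first lemma says that such a minor allows prescribed identifications of vectors to be carried out by contraction. Its first three steps adapt the tangle arguments of Geelen, Gerards and Whittle~\cite{GGW07} and of Geelen and Nelson~\cite{GN}; the passage to a complete bipartite restriction is taken from the latter. We give the details in full.

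\begin{lemma}[Linking]\label{lem:link}
There are integers $k$ and $t_0$, depending only on $q$ and $s$, with the following property. Let $F$ be a family of vectors over $\F$ whose matroid has an $M(K_t)$-minor on $Q\subseteq F$, where $t\ge t_0$. Let $U,P_1,\dots,P_m\subseteq\spn F$, where $|U|\le s$ and $m\le s$. Then one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item There are $A\subseteq F$ and an index $i$ such that $\lambda_F(A)\le k$, $|A\cap Q|\le q^k$ and $\dim\spn{A\cup P_i}\le r(A)+k$.
\item There are vectors $z_i\in P_i$ and nonzero scalars $\alpha_i$ as follows. For every $g\le s$ and every map $\gamma\colon\{1,\dots,m\}\to\{1,\dots,g\}$, there is a linear map $\pi\colon\spn F\to\F^g$ whose kernel contains $U$ and is spanned by elements of $F$, and which sends each $z_i$ to $\alpha_i$ times the $\gamma(i)$th unit vector.
\end{enumerate}
\end{lemma}

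\begin{proof}
Put $\sigma:=pq^{2s}+1$, $n:=s\sigma q^{s\sigma}$ and $k:=sn$. By Ramsey's theorem, choose $t_0$ so that every colouring of the edges of $K_{t_0}$ with $q^k+1$ colours has a monochromatic clique on $2q^k$ vertices. In particular $|Q|>3q^k$. Assume that (a) fails.

Call $A\subseteq F$ \emph{small} if $|A\cap Q|\le q^k$. Of two complementary edge sets of $K_t$, one is connected and spanning, and the value of $\lambda$ on them is then the rank of the other. Consequently
\begin{equation}\label{eq:small}
\text{if $\lambda_F(A)\le k$, then $A$ or $F\setminus A$ is small.}
\end{equation}

\smallskip\noindent\emph{Step 1: choosing linked vectors.}
Let $Z$ be a set of at most $k$ vectors, adjoined to $F$ as new elements. For $A\subseteq F$ put $f_Z(A):=\lambda_{F\cup Z}(A\cup Z)$. This function is submodular, and $f_Z(A)\ge\lambda_F(A)$. Call $Z$ \emph{linked} if $f_Z(A)\ge|Z|$ for every small $A$, and call a small set \emph{tight} if equality holds. If $Z$ is linked, then the case $A=\varnothing$ shows that $Z$ is independent, that $Z\subseteq\spn F$, and that $\varnothing$ is tight.

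Let $Z$ be linked and let $A,A'$ be tight. Since $A\cap A'$ is small, submodularity gives $f_Z(A\cup A')\le|Z|$. The complement of $A\cup A'$ is not small, so $A\cup A'$ is small by \eqref{eq:small}, and hence tight. There is therefore a largest tight set $A_Z$.

If $z\in\spn F\setminus\spn{A_Z\cup Z}$, then adjoining $z$ raises $f_Z$ by one on every tight set and lowers it nowhere. Thus $Z\cup\{z\}$ is linked, provided that $|Z|<k$. Since (a) fails for $A_Z$, every $P_i$ contains such a vector $z$. Starting from the empty set, we obtain a linked set $Z$ that is a disjoint union of sets $P_i'\subseteq P_i$ of size $n$.

\smallskip\noindent\emph{Step 2: finding a complete bipartite restriction.}
The minor on $Q$ is obtained by contracting some elements of $F\setminus Q$ and deleting the others. As long as one of these operations keeps $Z$ linked, carry it out and discard the element. Let $F'$ be the resulting family. It still has the minor on $Q$, so \eqref{eq:small} holds for $F'$, and $F'$ has a largest tight set $A^*$.

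Let $e\in F'\setminus Q$. After the operation prescribed for $e$, some small set $A$ would have $f_Z(A)<|Z|$. The operation lowers $\lambda$ by at most one, so $A\cup\{e\}$ is tight in $F'$. It follows that $Q':=F'\setminus A^*$ is contained in $Q$, and $|Q\setminus Q'|\le q^k$.

Let $C\subseteq A^*$ be the set that remains to be contracted, and write $\bar x$ for the image of $x$ modulo $\spn C$. Graphic matroids are uniquely representable. After rescaling elements and choosing coordinates, we may therefore assume that each edge $e=uv$ of $K_t$, with $u<v$, has $\bar e=\one_u-\one_v$. The space $L:=\spn{Q'}\cap\spn C$ has dimension at most $\lambda_{F'}(A^*)\le k$. Fix a linear projection $\ell$ of $\spn{Q'}$ onto $L$. A vector $x\in\spn{Q'}$ is determined by $\bar x$ and $\ell(x)$.

Colour each $e\in Q'$ by $\ell(e)$, and give one further colour to $Q\setminus Q'$. Let $\Omega$ be the vertex set of a monochromatic clique on $2q^k$ vertices. The further colour has too few edges, so the colour of this clique is some $\ell_0\in L$. Let $\Omega_1$ and $\Omega_2$ be the first and second halves of $\Omega$, and let $R$ be the set of edges between them. For $J\subseteq\Omega$, write $\chi_J$ for the sum of the coordinates in $J$. The identity $\ell(x)=\chi_{\Omega_1}(\bar x)\ell_0$ holds on $R$, and hence on $\spn R$. Thus $x\mapsto\bar x$ is an isomorphism from $\spn R$ onto
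\[
V_0:=\{y\in\F^\Omega:\chi_\Omega(y)=0\}.
\]

\smallskip\noindent\emph{Step 3: moving $Z$ into the span of $R$.}
Since $R$ is not small, \eqref{eq:small} shows that every $A\subseteq F'\setminus R$ with $f_Z(A)<|Z|$ is small. As $Z$ is linked, there is no such $A$. By Theorem~\ref{thm:tutte}, we can contract elements of $F'$ so that $Z$ and $R$ keep their ranks and $R$ spans $Z$. Restore all deleted elements of $F$, and contract a subset of $F$ that extends a basis of $R$ to a basis of the current matroid.

Altogether we obtain a linear map $\rho\colon\spn F\to V_0$ whose kernel is spanned by elements of $F$. It is injective on $\spn Z$, and it sends each edge $uv\in R$ to a nonzero multiple of $\one_u-\one_v$. In the next step, the coordinates of a vector are those of its image under $\rho$.

\smallskip\noindent\emph{Step 4: isolating the vectors.}
We choose vectors $z_i\in P_i'$ and disjoint sets $J_i\subseteq\Omega$ such that
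\begin{equation}\label{eq:isolate}
\alpha_i:=\chi_{J_i}(z_i)\ne0,\qquad
\chi_{J_i}\text{ vanishes on }U\cup\{z_j:j\ne i\}.
\end{equation}
We proceed in the order $i=1,\dots,m$, shrinking the later sets $P_j'$ by a factor of at most $q^\sigma$ at each stage. At stage $i$, the set $P_i'$ thus still has at least $s\sigma$ independent vectors. Hence there is a set $T_i$ of $\sigma$ coordinates, disjoint from $T_1,\dots,T_{i-1}$, such that the restrictions of these vectors span $\F^{T_i}$. Shrink each $P_j'$ with $j>i$ so that its members agree on $T_i$.

Call two coordinates in $T_i$ equivalent if every vector in $U$, in $\{z_1,\dots,z_{i-1}\}$ or in a later $P_j'$ has equal entries at them. There are at most $q^{2s}$ classes. The vectors of $\F^{T_i}$ that are constant on every class of size more than $p$ form a subspace of dimension at most $pq^{2s}<\sigma$. So some $z_i\in P_i'$ is nonconstant on such a class. Two $p$-element subsets of this class then give different sums for $z_i$; let $J_i$ be one with a nonzero sum. Since $\F$ has characteristic $p$, this yields \eqref{eq:isolate}.

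Finally, let $g$ and $\gamma$ be given. Call a set of $p$ coordinates \emph{null} if every vector in $U\cup\{z_1,\dots,z_m\}$ is constant on it. Any $\sigma$ coordinates contain a null set, and $q^k>s\sigma+sp+\sigma$. In each of $\Omega_1$ and $\Omega_2$ we can thus choose $g$ disjoint null sets that avoid all $J_i$ and leave a further vertex unused. For $1\le l\le g$, let $B_l$ be the union of the $l$th null set on each side and all $J_i$ with $\gamma(i)=l$. Let $B_0$ be the rest of $\Omega$.

Each of $B_0,\dots,B_g$ meets both sides, so it induces a connected subgraph of $R$. The vectors of $V_0$ on which $\chi_{B_1},\dots,\chi_{B_g}$ vanish are therefore spanned by the edges inside these parts. By \eqref{eq:isolate}, the map $\pi:=(\chi_{B_1},\dots,\chi_{B_g})\circ\rho$ satisfies (b).
\end{proof}

From now on, $k$ and $t_0$ are the constants of Lemma~\ref{lem:link}.

\begin{lemma}\label{lem:separate}
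Let $N\in\N$, let $w$ be a cover of a contraction $N'$ of $N$, and let $Y$ be the support of a probe of $(N',w)$. Suppose that $N\setminus Y$ has an $M(K_t)$-minor on $Q$, where $t\ge t_0$. Then there are $A\subseteq E\setminus Y$ and $H\subseteq Y$ such that
\begin{gather*}
\lambda_{N\setminus Y}(A)\le k,\qquad |A\cap Q|\le q^k,\\
w(H)\ge1/s,\qquad r_{N'}(H)\le r_{N'}(A)+k+1.
\end{gather*}
\end{lemma}

\begin{proof}
Regard the probe $\psi$ as a map on the space $V$ of $N$, and put $F:=E\setminus Y$. This is a flat of $N$, and $N/F=N'/F$. By Lemma~\ref{lem:poly} this matroid has rank at most $a_1c^3$, so it has fewer than $s$ points. Let $H_1,\dots,H_m$ be those of weight at least $1/s$. The other points have total weight less than $1$, so $H_1\cup\dots\cup H_m$ hits every nonzero cocycle of $N/F$ and therefore spans $N/F$. The values of $\psi$ on one $H_i$ are nonzero multiples of each other. By (P3), they are multiples of a unit vector.

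Fix a linear projection $z$ of $V$ onto $\spn F$. By (P1), choose $E_0\subseteq E$ of size $q^h\le s$ with $\psi(E_0)=\F^h$. Apply Lemma~\ref{lem:link} with $U=z(E_0)$ and $P_i=z(H_i)$.

Suppose that (a) holds. The vectors $e-z(e)$ with $e\in H_i$ are multiples of a single vector, so $r_N(A\cup H_i)\le r_N(A)+k+1$. This inequality persists in $N'$, and we may take $H=H_i$.

Suppose that (b) holds, and write $z_i=z(e_i)$ with $e_i\in H_i$. Let $u_1,\dots,u_g$ be the distinct vectors among the $\psi(e_i)/\alpha_i$, and define $\gamma$ by $\psi(e_i)=\alpha_iu_{\gamma(i)}$. We have $g\le m\le s$, and also $g\le qh$ because the $u_l$ are multiples of unit vectors. Let $\pi=(\pi_1,\dots,\pi_g)$ be given by (b), and put
\[
S:=\ker\pi+\spn{e_1,\dots,e_m},\qquad
\Psi(x):=\psi(x)-\sum_{l=1}^g\pi_l(z(x))\,u_l.
\]
The space $S$ is spanned by elements of $N$. Since $F\cup\{e_1,\dots,e_m\}$ spans $V$, contracting these elements leaves a matroid of rank at most $g\le qh$. The map $\Psi$ vanishes on $\ker\pi$ and on every $e_i$, so it is defined on $V/S$. It agrees with $\psi$ on $E_0$. The contraction therefore has at least $(q^h-1)/(q-1)>a(qh)^2$ points, contrary to Theorem~\ref{thm:growth}(ii).
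\end{proof}

\section{Removing the logarithm}\label{sec:removing}

We first improve Proposition~\ref{prop:log} for matroids that are dense and well connected, and then for covers without heavy elements. Both proofs subtract a constant from the desired bound so that it survives small separations, in the manner of Mader's theorem on highly connected subgraphs~\cite{Mader}. Put
\[
k_1:=2k+a_1(2c)^3.
\]

\begin{proposition}\label{prop:dense}
For every integer $b_1\ge1$ there are $D$ and $K_1$ with the following property. Let $N\in\N$ be simple, with $|E|>Dr(N)$. Suppose that $\min\{r(A),r(E\setminus A)\}\le b_1$ whenever $\lambda(A)\le k_1$. Then $r(N)\le K_1\tau(N)$.
\end{proposition}

\begin{proof}
Put $c_1:=c+1$ and $b:=k+a_1(3c_1)^3$. Choose $t\ge t_0$ with
\[
\binom t2>2q^k+q^b+q^{b_1},
\]
and put $D:=2D_t$. Let $K$ be sufficiently large in terms of all the preceding constants, and put $K_1:=c_1K$.

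For a matroid $L$, let $\theta(L):=\max\{\tau(L)-c_1,c_1\}$. Suppose that $r(N)>K_1\tau(N)$. Then $\tau(N)\ge1$, so $r(N)>K\theta(N)$. Choose a contraction $N'$ of $N$ of least rank subject to $r(N')>K\theta(N')$. Write $r'$ for its rank function, $d$ for its rank and $\tau:=\tau(N')$. By Lemma~\ref{lem:poly}, $K<d\le a_1\tau^3$. Hence $d$ and $\tau$ are as large as we need. In particular $\tau\ge4c_1$, and
\begin{equation}\label{eq:counter}
d>K(\tau-c_1).
\end{equation}

Let $w_0$ be a cover of $N'$ of total weight $\tau$; by optimality it vanishes on the loops of $N'$. Let $w_1$ spread weight $\tau$ equally over the elements of $E$, and let $w_2$ spread weight $\tau$ equally over the points of $N'$. Then $w:=w_0+w_1+w_2$ is a cover of $N'$ of total weight $3\tau$. All probes below are probes of $(N',w)$. The support of a probe contains at most a fraction $c/\tau$ of the elements of $E$, and at most a fraction $c/\tau$ of the points of $N'$.

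\smallskip\noindent\textbf{Claim 1.} \emph{If $w(Y)\le c$ and $(A,B)$ is a partition of $E\setminus Y$ with $\lambda_{N'\setminus Y}(A)\le k$, then $r'(A)\le b$ or $r'(B)\le b$.}

We have $r'(A)+r'(B)\le d+k$. If $w_0(A)<2c_1$, then Lemma~\ref{lem:poly} gives $d-r'(B)=\nu_{N'}(A\cup Y)\le a_1(3c_1)^3$, so $r'(A)\le b$. The same applies to $B$. Assume then that $w_0(A),w_0(B)\ge2c_1$. Both sets have positive rank in $N'$, and
\[
\theta(N'/B)\le w_0(A\cup Y)-c_1,\qquad
\theta(N'/A)\le w_0(B\cup Y)-c_1.
\]
By the choice of $N'$,
\[
d\le r(N'/A)+r(N'/B)+k\le K(\tau+c-2c_1)+k\le K(\tau-c_1),
\]
contrary to \eqref{eq:counter}.

\smallskip\noindent\textbf{Claim 2.} \emph{Every set $X$ with $|X|\le K\tau/4$ is avoided by the support of some probe.}

Otherwise apply Lemma~\ref{lem:probe} to $N'/X$. We obtain $X'\supseteq X$ with $|X'|\le K\tau/4+3a_3\tau\le K\tau/2$ such that $w/6$ covers $N'/X'$. Thus $\tau(N'/X')\le\tau/2$, which also shows that $N'/X'$ has smaller rank than $N'$. By the choice of $N'$,
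\[
d\le|X'|+r(N'/X')\le K\tau/2+K(\tau/2-c_1),
\]
again contrary to \eqref{eq:counter}.

\smallskip
Let $X_0$ contain one element from each point of $N'$ whose $w$-weight exceeds $1/(sq^{b+k+1})$. Then $|X_0|\le3sq^{b+k+1}\tau\le K\tau/8$. Call a probe \emph{fine} if its support avoids $X_0$. Fine probes exist by Claim~2.

\smallskip\noindent\textbf{Claim 3.} \emph{Let $L\in\{N,N'\}$, let $Y$ be the support of a fine probe, and suppose that $L\setminus Y$ has an $M(K_t)$-minor on $Q$. Then $E\setminus Y$ has a partition $(A,B)$ with $\lambda_{L\setminus Y}(A)\le k$, $|A\cap Q|\le q^k$ and $r'(B)\le b$.}

Take $A$ and $H$ from Lemma~\ref{lem:separate}, applied to $L$ and its contraction $N'$. As the probe is fine, $H$ meets at least $q^{b+k+1}$ points of $N'$. Hence $r'(H)>b+k+1$, and so $r'(A)>b$. Since $\lambda_{N'\setminus Y}(A)\le\lambda_{L\setminus Y}(A)\le k$, Claim~1 gives $r'(B)\le b$.

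\smallskip\noindent\textbf{Claim 4.} \emph{There are $m:=2q^b+2$ fine probes with pairwise disjoint supports $Y_1,\dots,Y_m$.}

For $L=N'$ the conclusion of Claim~3 is impossible, because $B\cap Q$ would meet more than $q^b$ points of $N'$. So if $Y$ is the support of a fine probe, then $N'\setminus Y$ has no $M(K_t)$-minor, and hence has at most $D_td$ points. Since $c/\tau\le1/2$, the matroid $N'$ has at most $Dd$ points. By Proposition~\ref{prop:log}, the support of any probe contains at most
\[
cDd/\tau\le cDa_2\log(2a_1\tau^3)\le\tau/m
\]
points of $N'$, as $\tau$ is large. Now apply Claim~2 repeatedly, with $X$ consisting of $X_0$ and one element from each point in the earlier supports. This is possible because $|X|\le K\tau/8+\tau\le K\tau/4$, and it proves Claim~4.

\smallskip
The sets $Y_1,\dots,Y_m$ together contain at most $mc|E|/\tau\le|E|/2$ elements. Since $N$ is simple and $|E|>2D_tr(N)$, deleting all of them from $N$ leaves an $M(K_t)$-minor, say on $Q$. For each $i$, let $(A_i,B_i)$ be the partition of $E\setminus Y_i$ given by Claim~3 with $L=N$.

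Each $B_i$ meets fewer than $q^b$ points of $N'$, and hence fewer than $q^b$ of the sets $Y_j$. Since $mq^b<\binom m2$, there are $i\ne j$ with $B_i\cap Y_j=B_j\cap Y_i=\varnothing$. Put $B:=B_i\cap B_j$ and $Y:=Y_i\cup Y_j$. Then
\[
E\setminus B=A_i\cup A_j,\qquad
(B_i\cup B_j)\cup(A_i\cap A_j)=E\setminus Y.
\]
By submodularity of the rank function of $N$,
\begin{align*}
r(B)+r(E\setminus B)
&\le r(A_i)+r(B_i)+r(A_j)+r(B_j)-r(E\setminus Y)\\
&\le r(E)+2k+\nu_N(Y).
\end{align*}
The elements contracted in $N'$ lie outside $Y$, so $\nu_N(Y)=\nu_{N'}(Y)\le a_1(2c)^3$. Thus $\lambda_N(B)\le k_1$. However, $B$ contains more than $q^{b_1}$ elements of $Q$, so $r(B)>b_1$. Moreover $r(E\setminus B)\ge r'(E\setminus B)\ge d-b>b_1$. This contradicts the hypothesis.
\end{proof}

\begin{proposition}\label{prop:light}
There is a constant $K_2$ with the following property. Let $N\in\N$ be simple of rank $d\ge1$, and let $w$ be a cover with $w(e)\le1/(K_2\log(2d))$ for every $e\in E$. Then $d\le K_2w(E)$.
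\end{proposition}

\begin{proof}
Put $b_1:=k_1+a_1(4k_1)^3$, take $D\ge1$ and $K_1$ from Proposition~\ref{prop:dense}, and put
\[
K:=\max\{K_1,2\},\qquad \eta:=\frac1{2a_2D\log(2d)}.
\]
Let $L\in\N$ be any simple matroid of rank at most $d$, and let $u$ be a cover of $L$ with values in $[0,\eta]\cup\{1\}$ and total weight $W$. We show by induction on $\lceil W\rceil$ that
\begin{equation}\label{eq:light}
r(L)\le2K\max\{W-2k_1,\,2k_1\}.
\end{equation}
Since $w(E)\ge1$, this proves the proposition with $K_2:=\max\{4Kk_1,2a_2D\}$.

Suppose first that $E(L)$ has a partition $(A_1,A_2)$ with $\lambda(A_1)\le k_1$ and $u(A_1),u(A_2)\ge4k_1$. Let $C\subseteq A_2$ extend a basis of $A_1$ to a basis of $L$. In $L/C$, the set $A_1$ is spanning and its restriction is unchanged, while $A_2$ has rank $\lambda(A_1)\le k_1$. Let $T$ be a basis of $A_2$ in $L/C$. Form $L_1$ from $(L/C)|(A_1\cup T)$ by deleting the elements of $A_1$ that are parallel to an element of $T$. Then $L_1$ is simple of rank $r(A_1)$.

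Give the elements of $T$ weight $1$, and keep the other weights. A cocycle of $L_1$ that vanishes on $T$ comes from a cocycle of $L$ with the same support, so this weighting covers $L_1$. Its total weight is at most $u(A_1)+k_1\le W-1$. Induction gives $r(A_1)\le2K(u(A_1)-k_1)$. The same holds for $A_2$, and adding the two inequalities gives \eqref{eq:light}.

Suppose now that there is no such partition. Then every partition with $\lambda\le k_1$ has a side $A$ of weight less than $4k_1$, and Lemma~\ref{lem:poly} gives $r(A)=\lambda(A)+\nu(A)\le b_1$. If $|E(L)|>Dr(L)$, then $r(L)\le K_1W$ by Proposition~\ref{prop:dense}. Otherwise, let $T$ be the set of elements of weight $1$. We have $\tau(L/T)\le\eta Dr(L)$, so Proposition~\ref{prop:log} gives $r(L/T)\le r(L)/2$. Hence $r(L)\le2|T|\le2W$. In both cases $r(L)\le KW$, which implies \eqref{eq:light}.
\end{proof}

\section{From light cocycles to low congestion}\label{sec:congestion}

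We can now prove \eqref{eq:intro}, in its dual form.

\begin{lemma}\label{lem:step}
Let $N\in\N$ be simple of rank $d\ge1$, and let $w$ be a weighting of total weight $W$. There are a cocycle $\phi$ and an element $e$ with $\phi(e)\ne0$ and
\[
w(\phi)\le K_2\log(2d)\,w(e)+K_2W/d.
\]
\end{lemma}

\begin{proof}
Suppose not. Put $\Lambda:=K_2\log(2d)$, and let $g$ be the least weight of a nonzero cocycle, so that $g>K_2W/d$. Define $w'(e):=\min\{w(e)/g,1/\Lambda\}$. If $\phi(e)\ne0$, then $w(\phi)\ge g$ and $w(\phi)>\Lambda w(e)$, whence $w'(e)\ge w(e)/w(\phi)$. Summing over the support of $\phi$ shows that $w'$ is a cover. Its total weight is at most $W/g<d/K_2$, contrary to Proposition~\ref{prop:light}.
\end{proof}

The next statement extends Rizzi's weight bound~\cite{Rizzi} from graphs to $\N$.

\begin{theorem}\label{thm:weighted}
Let $N\in\N$ have rank $d\ge1$, and let $w$ be a weighting of total weight $W$. Then the space of cocycles of $N$ has a basis $\Bas$ with
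\[
\sum_{\phi\in\Bas}w(\phi)\le K_2\Bigl(\log(2d)+\sum_{j=1}^d\frac1j\Bigr)W.
\]
\end{theorem}

\begin{proof}
We use induction on $d$. Delete the loops, and replace each point by one of its elements carrying the weight of the whole point. This changes the weight of no cocycle and does not increase $W$, so we may assume that $N$ is simple. Take $\phi$ and $e$ from Lemma~\ref{lem:step}. If $d=1$, then $\{\phi\}$ is the required basis.

Otherwise apply induction to $N/e$, with the weight of $e$ set to zero. The resulting basis, together with $\phi$, is a basis for $N$. Its total weight is at most
\[
K_2\log(2d)\,w(e)+\frac{K_2W}d
+K_2\Bigl(\log(2d)+\sum_{j<d}\frac1j\Bigr)\bigl(W-w(e)\bigr),
\]
which is within the stated bound.
\end{proof}

The passage from weights to congestion follows~\cite[Section~3]{Knauer}.

\begin{proof}[Proof of Theorems~\ref{thm:binary} and~\ref{thm:main}\textup{(i)}]
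Let $M\in\N$ with $d=\dim\Z(M)\ge2$, and put $N:=M^*$. For a basis $\Bas$ of $\Z(M)$, the total weight in Theorem~\ref{thm:weighted} equals $\sum_ew(e)\ch_{\Bas}(e)$. So for every probability distribution on $E$, some basis has average charge $O(\log d)$. By the minimax theorem, there is a random basis in which every element has expected charge $O(\log d)$.

The bases of $\Z(M)$ are the bases of the finite matroid formed by all its vectors. For $e\in E$, let $A_e$ be the set of these vectors that are nonzero at $e$. Parallel elements of $N$ give the same set, and loops give the empty set, so there are at most $ad^2+1$ distinct sets $A_e$. Lemma~\ref{lem:rounding} gives $\bn(M)=O(\log d)$.

For the bound in the rank, let $M_1$ be a simplification of $M$. It has at most $ar^2$ elements, so $\bn(M_1)=O(\log r)$ by the bound just proved, or trivially if $\dim\Z(M_1)\le1$. Order each parallel class of $M$. Extend an optimal basis of $\Z(M_1)$ by one vector for each loop of $M$ and one for each pair of consecutive elements of a parallel class. This gives a basis of $\Z(M)$ and raises each charge by at most two. Hence $\bn(M)=O(\log r)$.
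\end{proof}

\section{Lower bounds}\label{sec:lower}

If $M$ has $m$ elements and all its circuits have size at least $g$, then double counting gives
\begin{equation}\label{eq:girth}
\bn(M)\ge g\dim\Z(M)/m.
\end{equation}
For graphs this is the bound of Banks and Schmeichel~\cite{BS}. Both of the following applications appear, over $\F_2$, in~\cite{Knauer}.

A connected cubic graph on $n$ vertices with girth $\Omega(\log n)$ has rank and cycle-space dimension linear in $n$. By \eqref{eq:girth}, its basis number is $\Omega(\log n)$ over every field. Thus the order in Theorem~\ref{thm:main}(i) cannot be lowered when $\M$ contains all graphic matroids.

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
By the Gilbert--Varshamov bound~\cite{MS}, for every large $m$ there is a linear code over $\F_p$ of length $m$, dimension $\lfloor m/2\rfloor$ and minimum distance $\Omega(m)$. Let $M$ be the matroid of a parity-check matrix, regarded as a matrix over $\F$. Extending the field changes neither the rank nor the circuits. So $M\in\M$, and \eqref{eq:girth} gives $\bn(M)=\Omega(m)$.
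\end{proof}

It remains open which minor-closed classes have bounded basis number. Omitting a graphic matroid is necessary. It is sufficient for classes of graphic binary matroids by~\cite{GG}, and cographic binary matroids have basis number at most two.

\begin{question}
Let $\F$ be a finite field and $t$ a positive integer. Is the basis number bounded on the $\F$-represented matroids with no $M(K_t)$-minor?
\end{question}

\end{document}
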